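\documentclass{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{teo}{Theorem}
\newtheorem{lm}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{pr}[theorem]{Proposition}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\hf}{\tfrac12}
\newcommand{\st}{\mathrm{st}}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\sdim}{sdim}
\DeclareMathOperator{\Ext}{Ext}

\begin{document}
\title[Irreducibility for general linear supergroups]{Irreducibility of reductions modulo $p$ and of induced modules for general linear supergroups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine all finite-dimensional simple modules of $GL(m|n)$, typical or not, that stay irreducible after reduction modulo an odd prime. For an arbitrary Borel subsupergroup we then decide when an induced module is irreducible, for every weight at which it is nonzero in characteristic zero. Both results extend the criterion of Marko for the standard Borel subsupergroup.
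\end{abstract}

\maketitle

\section*{Introduction}

An induced module of a general linear group has the character of a simple module in characteristic zero. Deciding its irreducibility is therefore the same as deciding which simple modules remain irreducible modulo $p$, and Jantzen's sum formula gives the answer. For the supergroup $G=GL(m|n)$ these are two different problems. Atypical simple modules are smaller than the modules induced from the standard Borel subsupergroup, and the other Borel subsupergroups give other induced modules.

Generalizing a theorem of Kac \cite{kac}, Marko \cite{ma} proved that the standard induced module $H^0_G(\mu)$ is irreducible exactly when $\mu$ is typical modulo $p$ and the induced module of $G_{ev}=GL(m)\times GL(n)$ is irreducible. See also Zubkov \cite{z}, who studied other Borel subsupergroups and treated the nonstandard one of $GL(2|1)$ completely. Li and Shu \cite{ls} found a sum formula for weights that are typical in characteristic zero. Recently Shibata \cite{sh} extended Marko's criterion to admissible supergroups of type I, again for a distinguished Borel subsupergroup. The irreducible modules in these criteria are all typical. Here we solve the first problem completely, and we solve the second for every Borel subsupergroup and every highest weight that occurs in characteristic zero.

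Let $K$ be a field of characteristic $p\neq2$. Let $L$ be a finite-dimensional simple $GL(m|n)$-module over $\Q$ with standard highest weight $\mu=(\mu^+|\mu^-)$, and let $\bar L$ be a reduction of $L$ to $K$. Put
\[
A=\{\mu^+_i-i+1: 1\le i\le m\},\qquad B=\{j-m-\mu^-_j: 1\le j\le n\},
\]
\[
X=A\cap B,\qquad C^+=A\setminus X,\qquad C^-=B\setminus X.
\]
The pair $(C^+,C^-)$ is the \emph{core} of $L$, and $L$ is typical when $X=\emptyset$. If $X\ne\emptyset$, let
\[
x=\max X,\qquad y=\min\{c\in\Z : c>\min X,\ c\notin A\cup B\}.
\]
Let $\nu$ be the $p$-adic valuation. We say that a finite set $C\subset\Z$ satisfies \emph{Jantzen's condition} if $\nu(c-g)=\nu(c-g')$ whenever
\[
c,c'\in C,\qquad g,g'\in\Z\setminus C,\qquad c'<g<g'<c,\qquad g+g'=c+c'.
\]
By the sum formula \cite[II.8.19]{jan}, this means that the induced $GL(|C|)$-module whose $\rho$-shifted highest weight has the entries $C$ is irreducible. Indeed, different quadruples contribute different Weyl characters to that formula, with coefficients $\pm(\nu(c-g)-\nu(c-g'))$.

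\begin{teo}\label{T1}
Let $p>2$. The module $\bar L$ is irreducible if and only if the following hold.
\begin{itemize}
\item[(a)] No element of $C^+$ is congruent modulo $p$ to an element of $C^-$.
\item[(b)] Both $C^+$ and $C^-$ satisfy Jantzen's condition.
\item[(c)] If $X\neq\emptyset$, then $x-y<p$, and for $C\in\{C^+,C^-\}$ and all $c\in C$,
\[
c-p\ge y\ \Rightarrow\ c-p\in C,\qquad c+p\le x\ \Rightarrow\ c+p\in C.
\]
\end{itemize}
\end{teo}

The case $X=\emptyset$ is Marko's criterion. As one consequence, an atypical hook Schur module stays irreducible exactly when its partition is a $p$-core (Corollary \ref{hook}).

Up to conjugacy, Borel subsupergroups correspond to shuffles $\pi$ of the sequences $\epsilon_1,\dots,\epsilon_m$ and $\delta_1,\dots,\delta_n$ of weights of the natural module. Let $H^0_\pi(\lambda)$ be the corresponding induced module over $K$.

\begin{teo}\label{T2}
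Let $p=0$ or $p>2$, let $\pi$ be any shuffle, and let $\lambda$ be the $\pi$-highest weight of $L$. Then $H^0_\pi(\lambda)$ is irreducible if and only if $\bar L$ is irreducible and either $X=\emptyset$ or both of the following hold.
\begin{itemize}
\item[(d)] $x<y$.
\item[(e)] Some $\lambda^+_i-\lambda^+_{i+1}$ is smaller than the number of $\delta$'s between $\epsilon_i$ and $\epsilon_{i+1}$ in $\pi$, or some $\lambda^-_j-\lambda^-_{j+1}$ is smaller than the number of $\epsilon$'s between $\delta_j$ and $\delta_{j+1}$.
\end{itemize}
\end{teo}

Condition (d) says that $\mu$ is totally connected in the sense of \cite{sz}. Condition (e) never holds for the standard shuffle, which is why no atypical weights appear in \cite{ma}.

Theorem \ref{T2} covers every nonzero induced module if $p=0$ or if $\pi$ is standard. After a twist by a character it also does so if $\min(m,n)=1$. In general there are further weights for which $H^0_\pi(\lambda)$ is nonzero only in positive characteristic. We do not classify the irreducible modules among these. Proposition \ref{frob} shows that some exist.

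\section{Definitions and notation}

Modules are finite-dimensional and are considered up to parity change. Congruences are modulo the characteristic. The natural module is $V$. If $U_\Z$ is the Kostant form, then $\bar L=K\otimes\Lambda$ for a $U_\Z$-stable lattice $\Lambda\subset L$, and its composition factors depend only on $\ch L$. For highest weight theory we refer to \cite{bk} and \cite{ku}.

We use a grid with vertices $(i,j)$, where $0\le i\le m$ increases southwards and $0\le j\le n$ increases eastwards. The box in row $i$ and column $j$ is denoted by $[i,j]$; its southeast corner is $(i,j)$. A shuffle $\pi$ is a \emph{path} from $(0,0)$ to $(m,n)$, with south steps $\epsilon_i$ and east steps $\delta_j$. The standard path $\st$ goes through $(m,0)$. The positive roots are the differences of an earlier and a later step, and $H^0_\pi(\lambda)$ is induced from the Borel subsupergroup of the negative roots.

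A simple module $M$ is determined by its $\pi$-highest weight $\lambda_\pi(M)$, and $H^0_\pi(\lambda)\ne0$ exactly when $\lambda$ is of this form. The contravariant dual $V_\pi(\lambda)$ of $H^0_\pi(\lambda)$ is the universal module of $\pi$-highest weight $\lambda$. Suppose that two paths $\sigma,\sigma'$ differ only in that $\sigma$ goes southwest and $\sigma'$ goes northeast of $[i,j]$. For $\lambda=\lambda_\sigma(M)$, Serganova's rule of odd reflections \cite[Section 4]{bk} gives
\begin{equation}\label{odd}
\lambda_{\sigma'}(M)=\begin{cases}\lambda&\text{if }\lambda^+_i+\lambda^-_j\equiv0,\\ \lambda-\epsilon_i+\delta_j&\text{otherwise.}\end{cases}
\end{equation}

Consider a nonsplit extension with simple top $M$ and simple socle $M'$. Unless $\lambda_\pi(M')>\lambda_\pi(M)$, a lift of the highest vector of $M$ is primitive and generates the extension, so that $\lambda_\pi(M')<\lambda_\pi(M)$. Thus these two weights are distinct and comparable for every $\pi$. Put
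\[
N_\pi(M)=\{M'\text{ simple}:\Ext^1(M,M')\ne0,\ \lambda_\pi(M')<\lambda_\pi(M)\}.
\]
Then $H^0_\pi(\lambda_\pi(M))$ is irreducible if and only if $N_\pi(M)=\emptyset$.

The sets $A$ and $B$ are defined for simple modules in any characteristic. Let
\[
\res M=\sum_{a\in A}[a]-\sum_{b\in B}[b],
\]
an element of the free abelian group on the residue classes. When modules over $\Q$ and over $K$ are compared, residues are taken modulo $p$.

The \emph{diagram} of $L$, introduced by Brundan and Stroppel \cite{bs} and written here as in \cite{ms}, marks the elements of $C^+$, $C^-$, $X$ by $>$, $<$, $\times$, and all other integers by $\circ$. Besides the theorem of \cite{ma} and Jantzen's criterion, we use four known results. The last three concern characteristic zero.

\begin{itemize}
\item[(K1)] (Kujawa \cite{ku}.) Simple modules with a nonsplit extension have the same $\res$. Hence $\res M=\res L$ for every composition factor $M$ of $\bar L$, because $\Lambda$ can be chosen to make $\bar L$ a highest weight module.
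\item[(K2)] (\cite[Section 2]{bs}; also \cite{ku}.) Let $F_c$ and $E_c$ be the summands of $-\otimes V$ and $-\otimes V^*$ that add $[c+1]-[c]$ and $[c]-[c+1]$, respectively, to $\res$. In the following cases they send a simple module to a simple module, changing only the symbols at $c,c+1$:
\begin{align*}
F_c:&\quad {>}{\circ}\mapsto{\circ}{>},\quad {>}{\times}\mapsto{\times}{>},\quad {\times}{\circ}\mapsto{<}{>};\\
E_c:&\quad {<}{\circ}\mapsto{\circ}{<},\quad {<}{\times}\mapsto{\times}{<}.
\end{align*}
Both functors kill a simple module having ${\circ}{\circ}$, ${\circ}{\times}$ or ${\times}{\times}$ there.
\item[(K3)] (Musson and Serganova \cite[Theorem B]{ms}.) Let $c\in X$, and let $c'$ be the largest integer less than $c$ outside the core. If $c'\notin X$, then moving the $\times$ from $c$ to $c'$ gives a member of $N_\st(L)$.
\item[(K4)] (See \cite{ckr}.) If $C^-=\emptyset$ and $x<y$, then $|\sdim L|$ is the dimension of the simple $GL(m-n)$-module with shifted highest weight $C^+$. It is thus a nonzero constant, depending only on $m-n$, times $\Delta(C^+)$, where $\Delta(C)=\prod_{c,c'\in C,\ c>c'}(c-c')$.
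\end{itemize}

\section{Basic formulas}

In this section $M$ is a simple module over $K$ or over $\Q$. Let $h(i,j)$ be the maximum of $\xi^+_1+\dots+\xi^+_i+\xi^-_1+\dots+\xi^-_j$ over the weights $\xi$ of $M$. It is attained at $\lambda_\pi(M)$ for every path $\pi$ through $(i,j)$. Give the vertical and the horizontal edge ending at $(i,j)$ the \emph{labels}
\[
a_{ij}=h(i,j)-h(i-1,j)+j-i+1,\qquad b_{ij}=h(i,j-1)-h(i,j)+j-i .
\]
Then $A=\{a_{i0}\}$ and $B=\{b_{mj}\}$. To the box $[i,j]$ attach the number
\[
w_{ij}=h(i,j)-h(i-1,j-1)=a_{i,j-1}-b_{ij}=a_{ij}-b_{i-1,j},
\]
and call the box \emph{atypical} if $w_{ij}\equiv0$ and \emph{typical} otherwise.

The data of a second simple module $M'$ carry primes. We write $M'\preceq M$ if $h'\le h$ everywhere, with equality at $(m,n)$. The two ground fields may differ; for instance, $M'\preceq L$ for each composition factor $M'$ of $\bar L$.

\begin{lm}\label{rule}
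\begin{itemize}
\item[(i)] The differences $a_{ij}-a_{i,j-1}$ and $b_{i-1,j}-b_{ij}$ both equal $1$ if $[i,j]$ is atypical, and both equal $0$ otherwise.
\item[(ii)] We have $a_{ij}>a_{i+1,j}$ and $b_{ij}<b_{i,j+1}$, and $w_{ij}$ weakly decreases in each index.
\item[(iii)] For $i\le k$ and $j\le l$, the rectangle with corners $(i,j)$ and $(k,l)$ contains $h(k,j)+h(i,l)-h(i,j)-h(k,l)$ typical boxes.
\end{itemize}
\end{lm}

\begin{proof}
Part (i) restates \eqref{odd}, and (iii) follows by summation. The inequalities between labels hold because every $\lambda_\pi(M)$ is dominant for $G_{ev}$. Together with (i), they show that
\begin{equation}\label{wd}
w_{ij}-w_{i+1,j}=a_{i,j-1}-a_{i+1,j},\qquad w_{i,j-1}-w_{ij}=b_{ij}-b_{i-1,j-1}
\end{equation}
are nonnegative.
\end{proof}

We say that row $i$ \emph{starts} at $a_{i0}$ and \emph{ends} at $a_{in}$, and that column $j$ starts at $b_{mj}$ and ends at $b_{0j}$. The words ``above'' and ``below'' always refer to the order of numbers. By (i), $\res M$ can be read from the labels on any path.

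There are two symmetries. \emph{Transposition}, coming from $GL(m|n)\cong GL(n|m)$, interchanges rows with columns and replaces each label $c$ by $1-c$. \emph{Duality} $M\mapsto M^*$ rotates the grid by a half turn and replaces $c$ by $n-m+1-c$. Both interchange starts with ends and preserve $\preceq$.

Let $R$ be a rectangle of the grid, possibly of width zero, and let $\sigma$ be a path through its northwest and southeast corners. Let $M_R$ be the sum of the weight spaces whose weights agree with $\lambda_\sigma(M)$ in the coordinates outside $R$. It is a simple module for the general linear supergroup of $R$, since it is generated by the highest vector and its primitive vectors are primitive in $M$. After a twist by a power of the Berezinian, its labels are those of $M$ in $R$. In particular, if $\bar L$ is irreducible, then so is the reduction of $L_R$.

Let $\theta\in\Z+\hf$. A row or column \emph{passes} $\theta$ if it starts below $\theta$ and ends above $\theta$. It does so at a unique box, which is atypical. Put
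\[
S(\theta)=\{a_{i0}:a_{i0}>\theta\}\cup\{a_{in}:a_{in}<\theta\},
\]
and write $z_+=\max(z,0)$.

\begin{lm}\label{pass}
\begin{itemize}
\item[(i)] The rows passing $\theta$ are consecutive, and each does so strictly east of the preceding one.
\item[(ii)] The coefficient of a residue class in $\res M$ is at most the number of elements of $S(\theta)$ in that class.
\item[(iii)] If $M'\preceq M$, then for every real $z$,
\[
\sum_i(a'_{i0}-z)_+\le\sum_i(a_{i0}-z)_+,\qquad \sum_i(z-a'_{in})_+\le\sum_i(z-a_{in})_+ .
\]
\end{itemize}
\end{lm}

\begin{proof}
The starts and the ends of the rows decrease. If row $i$ passes $\theta$ at $[i,j]$, then $a_{i+1,j}<a_{ij}=\theta+\hf$. This proves (i).

By (i), there is a path that follows the west side of the grid along the rows starting above $\theta$, contains the west and south edges of every box where a row passes $\theta$, and follows the east side along the remaining rows. The two labels at each such box cancel in $\res M$. This gives (ii).

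Finally, $\sum_i(a_{i0}-z)_+=\max_k\sum_{i\le k}(a_{i0}-z)$, and the inner sum is $h(k,0)$ plus a term independent of $M$. This proves the first inequality in (iii). The second is dual to it.
\end{proof}

Call an atypical box \emph{initial} if it has no south or west neighbour with the same $w$, and \emph{final} if it has no such north or east neighbour. Transposition interchanges the two notions.

\begin{lm}\label{flip}
Let $\sigma,\sigma'$ and $[i,j]$ be as in \eqref{odd}. If $M'\in N_\sigma(M)\setminus N_{\sigma'}(M)$, then $[i,j]$ is initial for $M$ and $\lambda_\sigma(M')=\lambda_\sigma(M)-\epsilon_i+\delta_j$. If $N_{\sigma'}(M)\not\subset N_\sigma(M)$, then $[i,j]$ is final.
\end{lm}

\begin{proof}
We have $h'\le h$ on $\sigma$ and $h'\ge h$ on $\sigma'$, so $h'=h$ at their common vertices. Hence $\lambda_\sigma(M')=\lambda-k\alpha$, where $\lambda=\lambda_\sigma(M)$, $\alpha=\epsilon_i-\delta_j$ and $k\ge1$. In a module of $\sigma$-highest weight $\lambda$, this weight has multiplicity at most one for $k=1$ and zero for $k>1$. Applied to the extension, this shows that $k=1$ and that $\lambda-\alpha$ is not a weight of $M$. By \eqref{odd} the box is atypical for $M$, and hence for $M'$.

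All four labels of this box are smaller by one for $M'$ than for $M$. The labels $a_{i+1,j}$ and $b_{i-1,j-1}$, where they exist, agree for the two modules. Indeed, they are determined by the parts of $\sigma$ after $(i,j)$ and before $(i-1,j-1)$. Lemma \ref{rule}(ii) for $M'$ now makes both differences \eqref{wd} positive for $M$. The last claim follows by transposition.
\end{proof}

\begin{cor}\label{move}
\begin{itemize}
\item[(i)] The size of $N_\st(M)\setminus N_\pi(M)$ is at most the number of initial boxes southwest of $\pi$.
\item[(ii)] If all initial boxes lie southwest of $\pi$ and all final boxes lie northeast of $\pi$, then $M'\preceq M$ for every $M'\in N_\pi(M)$.
\end{itemize}
\end{cor}

\begin{proof}
For (i), move from $\st$ to $\pi$ one box at a time. For (ii), move from $\pi$ to an arbitrary path $\tau$, crossing each box between them once. By Lemma \ref{flip} no step loses $M'$, so $h'\le h$ on $\tau$.
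\end{proof}

\section{The case of characteristic zero}

We now apply these formulas to $L$. An atypical box has $w=0$, so its row and its column pass the same $\theta$ there. Let $d(\theta)$ be the number of these boxes. The columns passing $\theta$ are consecutive, like the rows, so by Lemma \ref{pass}(i) the boxes form a segment of a diagonal. The description of the ends in the next lemma is a form of the known rule of moving each $\times$ along its cap (see \cite{bs,ms} for caps).

\begin{lm}\label{depth}
Let $Y=\{c\in\Z\setminus(A\cup B): d(c-\hf)>0\}$. Then $d(c+\hf)-d(c-\hf)$ equals $1$ for $c\in X$, equals $-1$ for $c\in Y$, and vanishes otherwise. The rows end at $C^+\cup Y$ and the columns end at $C^-\cup Y$. A box passing $\theta$ is initial if and only if $d(\theta-1)=0$, and final if and only if $d(\theta+1)=0$.
\end{lm}

\begin{proof}
Fix $c$ and write $d^\pm=d(c\pm\hf)$. Let $\alpha,\alpha'\in\{0,1\}$ count the rows starting and ending at $c$, and let $\beta,\beta'$ do the same for columns. Then
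\[
d^+-d^-=\alpha-\alpha'=\beta-\beta'.
\]
If $d^-=0$ and $c\notin X$, this forces $d^+=0$.

Otherwise some row and some column carry the label $c$. Let $i$ and $j$ be the first ones. A row starting at $c$ must be row $i$, and a column ending at $c$ must be column $j$. The boxes passing $c-\hf$ and $c+\hf$ are therefore
\[
[i+\alpha+k,\,j+k]\quad(0\le k<d^-),\qquad [i+k,\,j+\beta'+k]\quad(0\le k<d^+).
\]
If $\alpha=\beta'=0$, then $d^+\ge d^->0$ and $[i,j]$ occurs in both lists. If $\alpha=\beta'=1$, then all four labels of $[i,j]$ equal $c$. Both cases contradict Lemma \ref{rule}(i). Hence $\alpha+\beta'=1$ and $d^+-d^-=\alpha+\beta-1$. This gives the jumps of $d$, and with them $\alpha'$ and $\beta'$.

If $d^->0$, every box in the second list has a south or west neighbour in the first. Conversely, an atypical south or west neighbour of a box passing $c+\hf$ passes $c-\hf$. This describes the initial boxes, and transposition gives the final ones.
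\end{proof}

In particular, $y=\min Y$. Both symmetries reverse the order of the labels and interchange $X$ with $Y$, so they preserve the conditions (a)--(d). If $x<y$, then $d$ first increases and then decreases, and there is exactly one initial and one final box.

\begin{pr}\label{zero}
Let $X\ne\emptyset$ and $\lambda=\lambda_\pi(L)$.
\begin{itemize}
\item[(i)] If $x<y$, then {\rm(e)} holds if and only if the initial box lies southwest and the final box lies northeast of $\pi$.
\item[(ii)] If $N_\pi(L)=\emptyset$, then {\rm(d)} and {\rm(e)} hold.
\end{itemize}
\end{pr}

\begin{proof}
(i) The first alternative in (e) says that, on $\pi$, the label of some $\epsilon_i$ is at most that of $\epsilon_{i+1}$. The second alternative is its transpose. Every atypical box is joined through atypical boxes to the initial box by south and west moves, and to the final box by north and east moves.

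If these two boxes lie as stated, then some edge of $\pi$ separates two atypical boxes. Up to transposition they are $[i,j]$ and $[i+1,j]$. The label of $\epsilon_i$ is then at most $a_{i,j-1}=a_{i+1,j}$, which is at most the label of $\epsilon_{i+1}$.

Conversely, suppose that the labels of $\epsilon_i,\epsilon_{i+1}$ on $\pi$ satisfy $a_{ij}\le a_{i+1,l}$. Then $a_{ij}<a_{il}$ and $a_{i+1,j}<a_{i+1,l}$. So row $i$ has an atypical box northeast of $\pi$, and row $i+1$ has one southwest of $\pi$. Hence the final and the initial box lie as stated.

(ii) Let $s$ be the number of $c\in X$ to which (K3) applies, and let $t$ be the number of initial boxes. By Lemma \ref{depth}, $t$ counts the $c\in X$ with $d(c-\hf)=0$, so $t\le s\le|N_\st(L)|$. Corollary \ref{move}(i) shows that $s=t$ and that all initial boxes lie southwest of $\pi$. By transposition, all final boxes lie northeast of $\pi$.

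If $t>1$, there is a $\theta$ with $d(\theta)=0$, a final box with labels below $\theta$, and an initial box with labels above $\theta$. No row or column passes $\theta$, so the first of these boxes lies southwest of the second. This contradicts their positions relative to $\pi$. Thus $s=1$, which means $x<y$, and (i) gives (e).
\end{proof}

\section{Sufficiency of the conditions (a)--(c)}

Let $p>2$ and $X\ne\emptyset$. A \emph{string} is a nonempty set $\langle\ell,t\rangle=\{\ell+p,\ell+2p,\dots,t-p\}$ with $\ell\equiv t$. A finite set $C$ is \emph{anchored} at $\theta\in\Z+\hf$ if each of its nonempty residue classes is a string $\langle \ell,t\rangle$ with $\ell<\theta<t$. Equivalently, for every $c\in C$,
\[
c-p>\theta\ \Rightarrow\ c-p\in C,\qquad c+p<\theta\ \Rightarrow\ c+p\in C.
\]
Two strings are \emph{staggered} if they can be written as $\langle\ell,t\rangle$, $\langle\ell',t'\rangle$ with $\ell>\ell'+p$ and $t>t'+p$.

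\begin{lm}\label{stag}
An anchored set $C$ satisfies Jantzen's condition if and only if no two of its strings are staggered.
\end{lm}

\begin{proof}
Suppose that the condition fails for $c\in\langle\ell,t\rangle$ and $c'\in\langle\ell',t'\rangle$. One of $g,g'$, say $e$, is congruent to $c$, and the other, $e'$, is congruent to $c'$. Then $\ell'+p\le c'<e\le\ell$ and $t'\le e'<c\le t-p$, so the strings are staggered.

Conversely, given staggered strings, choose $0<q<p$ with $q\equiv\ell-\ell'$. Then
\begin{equation}\label{cc}
c=t'+q\in\langle\ell,t\rangle,\qquad c'=\ell-q\in\langle\ell',t'\rangle,\qquad c'<\ell<\theta<t'<c,
\end{equation}
and the condition fails with $g=\ell$, $g'=t'$.
\end{proof}

Put $\theta_1=\min(x+\hf,y-\hf)$ and $\theta_2=x+\hf$. In the presence of (a), condition (c) says that $\theta_2-\theta_1\le p$ and that $C^+$ and $C^-$ are anchored at both $\theta_1$ and $\theta_2$. For $x<y$ this uses the fact that all integers between $x$ and $y$ belong to the core; in that case any half-integer between $x$ and $y$ serves equally well.

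Let $R$ be the rectangle obtained by deleting the rows and columns of $L$ that start above $\theta_2$ or end below $\theta_1$. It is nonempty, because $d(\theta_1)>0$.

\begin{pr}\label{outside}
Assume {\rm(a)--(c)}. Let $M'$ be a simple $G$-module with $M'\preceq L$ and $\res M'=\res L$. Then $h'=h$ at all vertices weakly northwest of the northwest corner of $R$, and at all vertices weakly southeast of its southeast corner.
\end{pr}

\begin{proof}
Let $S$ be the set $S(\theta_1)$ of $M'$. The set $X$ lies below $\theta_2$ and $Y$ lies above $\theta_1$. After cancelling common terms, Lemma \ref{pass}(iii) therefore gives
\begin{equation}\label{maj}
\begin{aligned}
\sum_{c\in S\setminus C^+}(c-z)_+&\le\sum_{c\in C^+\setminus S}(c-z)_+&&(z\ge\theta_2),\\
\sum_{c\in S\setminus C^+}(z-c)_+&\le\sum_{c\in C^+\setminus S}(z-c)_+&&(z\le\theta_1).
\end{aligned}
\end{equation}

We claim that $C^+\subset S$. Otherwise let $\langle\ell,t\rangle$ be a longest string of $C^+$ not contained in $S$. If a string of at most the same length had an element outside the interval $(\ell,t)$, the two strings would be staggered. So (b) gives $C^+\setminus S\subset(\ell,t)$. Taking $z=t-\hf$ and $z=\ell+\hf$ in \eqref{maj}, we obtain $S\setminus C^+\subset(\ell,t)$. On the other hand, by (a) and Lemma \ref{pass}(ii), $S$ has at least as many elements congruent to $t$ as $C^+$ has. Hence $S\setminus C^+$ contains such an element. This is impossible, since all integers of that class in $(\ell,t)$ lie in $C^+$.

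Now \eqref{maj} shows that $S\setminus C^+\subset(\theta_1,\theta_2)$. Thus $L$ and $M'$ have the same row starts above $\theta_2$ and the same row ends below $\theta_1$. By transposition, the same holds for columns.

For a vertex $(i,j)$ in the northwest region it follows that $h'(i,0)=h(i,0)$ and $h'(0,j)=h(0,j)$. All boxes of this region are typical for $L$, because their row labels exceed their column labels. By Lemma \ref{rule}(iii),
\[
h'(i,j)\ge h'(i,0)+h'(0,j)-ij=h(i,j),
\]
so equality holds. The southeast region is dual.
\end{proof}

The remaining rectangle is handled by translation functors.

\begin{pr}\label{narrow}
Let $\theta_1\le\theta_2\le\theta_1+p$ be any half-integers. Let $\mathcal P$ be the set of simple modules over $\Q$ all of whose rows and columns start below $\theta_2$ and end above $\theta_1$. Then every $L\in\mathcal P$ has irreducible reduction.
\end{pr}

\begin{proof}
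Call $(\theta_1,\theta_2)$ the window. By Lemma \ref{depth}, a module lies in $\mathcal P$ exactly when its diagram has only $\circ$'s above the window and has the form $\cdots\circ\circ\times\cdots\times$ below it, possibly with no $\times$. In particular, $\mathcal P$ is finite.

\emph{Step 1. A composition factor $M'$ of $\bar L$ has the labels of some $M\in\mathcal P$ with the same core as $L$.}
The number $w_{11}$ is $0$ or $a_{10}-b_{01}$, so $w_{11}<p$. Dually, $w_{mn}>-p$. Since $M'\preceq L$,
\[
-p<w_{mn}\le w'_{mn}\le w'_{ij}\le w'_{11}\le w_{11}<p.
\]
So $M'$ has the same labels as the simple module $M$ over $\Q$ with the same standard highest weight. The relation $M\preceq L$ gives $a'_{10}\le a_{10}$, $b'_{mn}\le b_{mn}$, $a'_{mn}\ge a_{mn}$ and $b'_{01}\ge b_{01}$, whence $M\in\mathcal P$. Both cores lie in the window, whose integers have distinct residues. They coincide by (K1).

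\emph{Step 2. If $L,M\in\mathcal P$ have the same core and $\ch L-\ch M$ is the character of a $G$-module, then $L=M$.}
We use induction on $r=|X|$, and then on the least distance from a $\times$ of $M$ to a later $\circ$, both in the window.

Suppose that such a pair exists. Choose a closest one, with its $\circ$ at $c+1$. Let $T=E_c$ if the symbol at $c$ is $<$, and let $T=F_c$ otherwise. For $c'\equiv c$ with $c'\neq c$, both $c'$ and $c'+1$ lie outside the window, so $E_{c'}$ and $F_{c'}$ kill $L$ and $M$. Multiply $\ch L-\ch M$ by $\ch V^*$ or $\ch V$, respectively, and keep the composition factors with the appropriate $\res$. By (K1), this shows that $\ch TL-\ch TM$ is the character of a $G$-module. By (K2), $TM$ is simple. Hence $TL$ is nonzero, and so it is simple too. Both lie in $\mathcal P$ and have the same core. Induction gives $TL=TM$, and then (K2) gives $L=M$.

Otherwise the non-core symbols of $M$ in the window are $k$ symbols $\circ$ followed by $l$ symbols $\times$. The weights of $M$ are weights of $L$, so $M\preceq L$. In the first inequality of Lemma \ref{pass}(iii), cancel the core and take $z$ just below these $l$ symbols. It follows that $L$ also has $\times$ in these $l$ positions. Next, the first $q=\min(k,r-l)$ non-core integers of the window belong to the set $Y$ of $M$. The second inequality shows in the same way that they belong to the set $Y$ of $L$. If $q=k$, then $L$ has no further $\times$ in the window. If $q=r-l$, then $d(\theta_1)\ge r-l$ for $L$, with the same conclusion. Thus $L=M$.

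\emph{Step 3.} Use induction on $\preceq$ in $\mathcal P$. If $\bar L$ is reducible, it has a composition factor $M'$ whose standard highest weight differs from that of $L$. The module $M$ of Step 1 then satisfies $M\prec L$, so $\bar M\cong M'$ by induction. This contradicts Step 2.
\end{proof}

\begin{pr}\label{suff}
If {\rm(a)--(c)} hold, then $\bar L$ is irreducible.
\end{pr}

\begin{proof}
The columns deleted on the west of $R$ change row labels only below $\theta_1$, and those deleted on the east change them only above $\theta_2$. So the rows of $L_R$ still start below $\theta_2$ and end above $\theta_1$. The same holds for its columns. By Proposition \ref{narrow}, $L_R$ has irreducible reduction.

Fix a path $\sigma$ through the northwest and southeast corners of $R$, and let $M'$ be a composition factor of $\bar L$. By Proposition \ref{outside}, $\lambda_\sigma(M')$ agrees with $\lambda_\sigma(L)$ outside $R$. Hence $M'_R$ is a composition factor of the reduction of $L_R$, and $\lambda_\sigma(M')=\lambda_\sigma(L)$. This weight has multiplicity one in $L$.
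\end{proof}

\begin{cor}\label{min}
Let $x<y$. Assume that $p=0$, or that $p>2$ and {\rm(a)--(c)} hold. If a simple $G$-module $M'$ satisfies $M'\preceq L$ and $\res M'=\res L$, then $M'\cong\bar L$.
\end{cor}

\begin{proof}
Proposition \ref{outside} also holds for $p=0$, since then $C^+\subset S$ is immediate from Lemma \ref{pass}(ii). Here $\theta_1=\theta_2$, so $R$ is a square with atypical diagonal, and $w=0$ on $R$ by monotonicity. We have $h'\le h$, with equality at the northwest and southeast corners of $R$. So $w'\le0$ in the northwest box of $R$ and $w'\ge0$ in its southeast box, whence $w'=0$ on $R$.

In the northwest box, the west label of $M'$ is at most that of $L$, and the north label is at least that of $L$. For both modules the north label exceeds the west one by $1$, so the labels agree. As $w=w'=0$, they then agree throughout $R$. Thus $h'=h$ along a whole path.
\end{proof}

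\section{Necessity of the conditions (a)--(c)}

In this section $p>2$, $X\ne\emptyset$, and $\bar L$ is irreducible. Then $L$ and $\bar L$ have the same function $h$. By Lemma \ref{rule}(i), no nonzero $w_{ij}$ is divisible by $p$.

\begin{lm}\label{cong}
If a row starts at $c$ and a column ends at $c'<c$, then $c\not\equiv c'\pmod p$. The same holds with rows and columns interchanged.
\end{lm}

\begin{proof}
Let these be row $i$ and column $j$. All boxes weakly northwest of $[i,j]$ have row labels at least $c$ and column labels at most $c'$. They are therefore typical, and $w_{ij}=c-c'$. The second claim is dual.
\end{proof}

\begin{pr}\label{key}
If $d(\theta)>0$, then $S(\theta)$ is anchored at $\theta$ and has no staggered strings.
\end{pr}

\begin{proof}
Restrict $L$ to the rectangle formed by the columns passing $\theta$. This does not change $S(\theta)$. Now $d(\theta)=n$, so Lemma \ref{depth} gives $C^-=\emptyset$ and $S(\theta)=C^+$; we write $C$ for this set. Moreover, $X$ consists of the $n$ largest integers outside $C$ below $\theta$, and $Y$ of the $n$ smallest ones above $\theta$.

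Suppose that $c\in C$, $c-p>\theta$ and $c-p\notin C$. Put $e=\max Y$. Lemma \ref{cong} gives $c-p\notin Y$, so $c-p>e$. It also gives $c\not\equiv e$ and $e+p\notin C$. The elements $e,c$ and the gaps $e+p$, $c-p$ then violate Jantzen's condition for $C\cup Y$. But this is the shifted highest weight of the $GL(m)$-module attached to the east side of the grid, whose reduction is irreducible. This contradiction and its dual show that $C$ is anchored at $\theta$.

Suppose now that two strings are staggered, and take $q,c,c'$ as in \eqref{cc}. Delete the rows starting above $c$ and the rows ending below $c'$. We still have $d(\theta)=n$, and now $C\subset[c',c]$. Both strings have $k$ elements, where $kp=c-\ell=t'-c'$. Let $j=|C\cap[t',c]|$. Choose sets
\[
C_0=(C\setminus\{c\})\cup\{t'\},\quad C_1,\quad\dots,\quad C_q=C,
\]
each obtained from the preceding one by adding $1$ to one of its $j$ largest elements. Let $L_s$ be the simple module over $\Q$ with $A=C_s\cup X$ and $B=X$. Every $L_s$ satisfies (d), and $L_q=L$.

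Put $O=\Z_{(p)}$. Let $\Lambda_s\subset L_s$ be the $O$-lattice generated under $U_\Z$ by a standard highest vector $v_s$. Give $L_s$ the contravariant form for the algebra anti-automorphism $e_{ab}\mapsto e_{ba}$, normalized by $(v_s,v_s)=1$. It is $O$-valued on $\Lambda_s$, and it is unimodular on $\Lambda_q$ because $\bar L$ is irreducible. Tensor products with $V_O=O^{m|n}$ carry the product form, which is again contravariant.

\emph{Claim. The lattice $\Lambda_s\otimes V_O$ contains a primitive vector $u$ with $(u,u)\in O^\times$ that generates a copy of $L_{s+1}$.}

By the top layer of a module we mean the sum of the weight spaces on which the sum of the first $j$ coordinates is maximal. The top layer of $L_s\otimes V$ is $(P\otimes\Q^j)\boxtimes P'$, where $P$ and $P'$ are simple modules for $GL(j)$ and $GL(m-j|n)$. The entries of the shifted highest weight of $P$ lie in $[t',c]$, so they differ by less than $p$. By Jantzen's condition, the lattice $P_O$ generated by $v_s$ is unimodular.

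The self-adjoint operator $\sum_{a,b\le j}e_{ab}\otimes e_{ba}$ preserves $P_O\otimes O^j$. On the simple summand obtained by raising the $i$th entry, it acts as that entry. These scalars are distinct modulo $p$, so $P_O\otimes O^j$ is the orthogonal sum of its intersections with the simple summands. Each intersection is therefore unimodular and has a highest vector of unit norm. This gives a primitive vector $u$ of the required weight.

Let $Q$ be the module generated by $u$. Its top layer is simple over $GL(j)\times GL(m-j|n)$, so it lies entirely in the quotient $L_{s+1}$. If $Q$ is not simple, it has another composition factor $M'\in N_\st(L_{s+1})$. Corollary \ref{min} in characteristic zero gives $M'\not\preceq L_{s+1}$. So $M'$ is lost at some step as the path moves northeast from $\st$. By Lemma \ref{flip} this happens at the initial box, and the labels of $M'$ and $L_{s+1}$ agree northwest of its northwest corner. The row of this box starts below $\theta$, so it is not among the first $j$ rows. Thus the two modules have the same $h(j,0)$, and $M'$ also contributes to the top layer of $Q$. This contradiction proves the claim.

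Composing these embeddings, we obtain $L\hookrightarrow L_0\otimes V^{\otimes q}$. This map sends $\Lambda_q$ into $\Lambda_0\otimes V_O^{\otimes q}$ and multiplies the form by a unit. Since $\Lambda_q$ is unimodular, the orthogonal projection onto $L$ preserves $\Lambda_0\otimes V_O^{\otimes q}$. Its partial supertrace over $V^{\otimes q}$ is an endomorphism of $L_0$ preserving $\Lambda_0$, that is, a scalar $\kappa\in O$. Taking the full supertrace gives $\pm\sdim L=\kappa\sdim L_0$. By (K4),
\[
\nu(\kappa)=\nu\Bigl(\frac{\Delta(C)}{\Delta(C_0)}\Bigr)
=\nu\Bigl(\prod_{g\in C\setminus\{c\}}\frac{c-g}{t'-g}\Bigr)
=\nu\Bigl(\frac{p^{k-1}(k-1)!}{p^k\,k!}\Bigr)<0,
\]
a contradiction.
\end{proof}

\begin{pr}\label{nec}
The conditions {\rm(a)--(c)} hold.
\end{pr}

\begin{proof}
Each element of $C^+$ is both a start and an end of some rows, and likewise for $C^-$ and columns. So (a) follows from Lemma \ref{cong}. By Lemma \ref{depth},
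\[
S(\theta)=C^+\cup\{u\in X:u>\theta\}\cup\{u\in Y:u<\theta\}.
\]

Let $c\in A$ and $u=c-p\ge y$. We show that $u\in C^+$. Proposition \ref{key} at $y-\hf$ gives $u\in C^+\cup X$. Suppose that $u\in X$, and put $\theta=u+\hf$. Then $d(\theta)>0$, and $S(\theta)$ contains $c$ and $y$ but not $u$. The string of $c$ is $\langle u,t\rangle$ with $t\ge u+2p$. The string $\langle\ell',t'\rangle$ of $y$ has $\ell'+p\le y<u$. By Lemma \ref{cong} it has no element above $\theta$, so $t'-p<u$. These two strings are staggered, contrary to Proposition \ref{key}.

By the composite of the two symmetries, $c\in B$ and $c-p\ge y$ imply $c-p\in C^-$. Since $x\in A\cap B$ and $C^+\cap C^-=\emptyset$, we get $x-p<y$. The remaining implications in (c) follow by duality.

Finally, $S(y-\hf)$ consists of $C^+$ and of the elements of $X$ in $(\theta_1,\theta_2)$. As $C^+$ is anchored at $\theta_1$ and at $\theta_2$, none of the latter is congruent to an element of $C^+$. So the strings of $C^+$ are strings of $S(y-\hf)$, and no two of them are staggered. Lemma \ref{stag} and transposition give (b).
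\end{proof}

\section{The conclusion}

\begin{proof}[Proof of Theorem \ref{T1}]
If $X=\emptyset$, then $L$ is a Kac module and has the character of $H^0_G(\mu)$, so the statement is the theorem of \cite{ma}. If $X\neq\emptyset$, combine Propositions \ref{suff} and \ref{nec}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
Suppose that $V_\pi(\lambda)$ is irreducible over $K$. In any module of $\pi$-highest weight $\lambda$ over $\Q$, the lattice generated by the highest vector reduces to a quotient of $V_\pi(\lambda)$. Hence $\bar L$ is irreducible and $N_\pi(L)=\emptyset$. If $X\ne\emptyset$, Proposition \ref{zero}(ii) gives (d) and (e).

Conversely, let $\bar L$ be irreducible. It has the same labels and the same atypical boxes as $L$. If $X=\emptyset$, there are no atypical boxes, so $N_\pi(\bar L)=N_\st(\bar L)$ by Lemma \ref{flip}. This set is empty, because $\bar L$ has the character of $H^0_G(\mu)$.

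If (d) and (e) hold, then by Proposition \ref{zero}(i) and Corollary \ref{move}(ii) every $M'\in N_\pi(\bar L)$ satisfies $M'\preceq L$. By (K1), Theorem \ref{T1} and Corollary \ref{min}, we would get $M'\cong\bar L$, which is absurd. Hence $N_\pi(\bar L)=\emptyset$.
\end{proof}

By contravariant duality, the same criterion holds for the Weyl modules $V_\pi(\lambda)$.

Next, let $L$ be the polynomial module attached to an $(m|n)$-hook partition $\gamma$. It is typical when $\gamma_m\ge n$. In the opposite case the standard induced module is reducible, by \cite[Theorem 2]{ma}. For other Borel subsupergroups the answer is different.

\begin{cor}\label{hook}
Let $p>2$ and $\gamma_m<n$. Then $\bar L$ is irreducible if and only if $\gamma$ is a $p$-core. The module $H^0_\pi(\lambda_\pi(L))$ is irreducible if and only if, in addition, there are boxes of the grid outside the Young diagram of $\gamma$ on both sides of $\pi$.
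\end{cor}

\begin{proof}
Consider the number of boxes of $\gamma$ lying in the first $i$ rows or in the first $j$ columns. This function obeys Lemma \ref{rule}(i) and has the correct values on $\st$, so it equals $h(i,j)$. The atypical boxes are thus those outside $\gamma$, and such a box $[i,j]$ passes $j-i+\hf$. They form a rotated Young diagram, so $x<\theta<y$ for $\theta=n-m+\hf$.

Let $Z=\{\gamma_i-i+1:i\ge1\}$, whose complement is $\{j-\gamma'_j:j\ge1\}$ for the conjugate partition $\gamma'$. Then $C^+$ is the part of $Z$ above $\theta$, and $C^-$ is the part of $\Z\setminus Z$ below $\theta$. Conditions (a) and (c) together say that $Z-p\subset Z$, that is, that $\gamma$ is a $p$-core. They imply (b), because anchored strings lying on one side of $\theta$ cannot be staggered. The second claim follows from Theorem \ref{T2} and the proof of Proposition \ref{zero}(i).
\end{proof}

\begin{cor}
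If $\min(m,n)=1$, then every nonzero $H^0_\pi(\lambda)$ is covered by Theorem \ref{T2} after a twist by a character of $G$.
\end{cor}

\begin{proof}
We may assume that $n=1$ and that $\delta_1$ stands between $\epsilon_k$ and $\epsilon_{k+1}$. If $\lambda^+_k=\lambda^+_{k+1}$, then $a_{k0}=a_{k+1,1}$, so $[k+1,1]$ is atypical over $K$. In that case twist by a multiple of the character $p\delta_1$ to make $w_{k+1,1}=0$.

Now move from $\pi$ to $\st$ by the rule of characteristic zero. In either case we get $a_{k0}>a_{k+1,0}$. For $i>k$, if $a_{i1}=a_{i+1,1}+1$ and $[i,1]$ is atypical, then so is $[i+1,1]$. Hence all inequalities $a_{i0}>a_{i+1,0}$ hold, and the resulting standard weight is dominant.
\end{proof}

Finally, we show that Theorem \ref{T2} does not account for all irreducible induced modules when $m,n\ge2$.

\begin{pr}\label{frob}
Let $p>2$, $n=2$ and $\pi=(\delta_1,\epsilon_1,\dots,\epsilon_m,\delta_2)$. Let $\lambda=(p\gamma|0,0)$, where $\gamma$ is a nonconstant dominant weight of $GL(m)$. Then $H^0_\pi(\lambda)$ is the Frobenius twist of $H^0_{GL(m)}(\gamma)$, and it is irreducible exactly when the latter is. No twist of $\lambda$ by a character is a $\pi$-highest weight over $\Q$.
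\end{pr}

\begin{proof}
Over either field, let $v$ be a $\pi$-primitive vector of a weight $\xi$ with $\xi^-_1=\xi^-_2$. The root vector of $\delta_2-\delta_1$ kills $v$. Its brackets with the positive odd root vectors give all negative odd root vectors. So $v$ is killed by all odd root vectors and by their brackets. Over $\Q$ this forces $\xi^+$ to be constant, which proves the last claim.

Over $K$, with $\xi=\lambda$, it shows that $Lie(G)$ kills $v$ and hence the module generated by $v$. Thus $V_\pi(\lambda)$ factors through the Frobenius morphism $G\to G_{ev}$. By universality it is the twisted Weyl module of weight $\gamma$.
\end{proof}

\end{document}
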